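\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Metrics without stable harmonic structures]{Metrics without stable harmonic almost complex structures}
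\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C15, 53C43, 58E20}
\keywords{Harmonic almost complex structure, stability, Morse index, harmonic heat flow}

\begin{document}

\begin{abstract}
An orthogonal almost complex structure is harmonic when it is a critical point of the Dirichlet energy. We show that in every even dimension other than $2$ and $6$ there is a Riemannian ball carrying no smooth stable harmonic almost complex structure. Consequently, every closed almost complex manifold of such a dimension has an open set of metrics for which the energy has no smooth local minimizer, in any homotopy class. In dimension at least $8$ we also construct metrics for which the harmonic heat flow blows up in finite time from every initial structure below a prescribed energy level, arbitrarily far above the infimum.
\end{abstract}

\maketitle

\section{Introduction}

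Let $M$ be a closed manifold of dimension $m=2n$ which admits an almost complex structure. Every Riemannian metric $g$ on $M$ then has an infinite-dimensional space of orthogonal almost complex structures, and one would like to single out the best ones. This problem goes back to Calabi and Gluck \cite{CG} and to Wood \cite{Wood}, who measured the quality of $J$ by its energy
\[
E(J)=E_g(J)=\int_M|\nabla J|^2 .
\]
The critical points of $E$ are called \textit{harmonic}. They are the solutions of $[J,\Delta J]=0$, where $\Delta=\Tr\nabla^2$. A harmonic structure is \textit{stable} if its second variation is non-negative, which is the least one can ask of a best structure.

Many harmonic structures are known for special metrics. Nearly K\"ahler, balanced and locally conformally K\"ahler structures are harmonic \cite{Wood,GM}, and Andrada and Tolcachier \cite{AT} determined the invariant harmonic structures on almost abelian solvmanifolds. Bor, Hern\'andez-Lamoneda and Salvai \cite{BHS} found the minimum of $E$ on the round $S^6$ and on Hopf manifolds, and they pointed out that it was not known whether a minimum occurs in general.

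For arbitrary metrics, He \cite{He} proved that $E$ has minimizers of class $W^{1,2}$ and that they are smooth outside a set of codimension at least $3$. He and Li \cite{HL} introduced the gradient flow of $E$, called the \textit{harmonic heat flow}. They exhibited homotopy classes on a flat torus in which the infimum of $E$ is zero and is not attained, and in which the flow blows up from data of small energy; see also \cite{FLMS,FL}. These obstructions concern particular homotopy classes, and the metrics involved do have smooth minimizers in other classes.

Our aim is to show that the problem of the best almost complex structure has in general no solution, even if one allows all homotopy classes, all energies and merely local minima. We prove that \textit{for $n=2$ and for every $n\geq4$ there is a non-empty open set of metrics on the closed $2n$-ball which admit no smooth stable harmonic almost complex structure} (Theorem \ref{theorem:main}). No boundary condition or energy bound is assumed. The ball can therefore be inserted in any manifold, and inserting $k$ copies forces every smooth critical point of $E$ to have Morse index at least $k$ (Corollary \ref{corollary:closed}). For $n\geq 4$ we also exclude unstable critical points, and all global solutions of the flow, up to any prescribed energy (Theorem \ref{theorem:flow}). We are not aware of earlier examples of closed almost complex Riemannian manifolds without smooth stable harmonic structures. Dimension $6$ remains open, as does the existence of unstable harmonic structures of very large energy.

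The main difficulty is that stability gives no local energy bound here, in contrast with maps into spheres of dimension at least $3$ \cite{LW}. Indeed, the fibre $\operatorname{SO}(2n)/\operatorname{U}(n)$ is K\"ahler, and holomorphic maps into it are stable and can have arbitrarily large energy. We prove instead that a stable structure cannot spend more than half of its energy in one direction, up to an error which is sublinear in the energy. This gives a universal energy bound on a round sphere from which a thin neighbourhood of a submanifold of codimension at least $4$ has been removed. We then arrange that no structure of bounded energy is compatible with the topology of the ball.

The article is organized as follows. In \S\ref{section:prelim} we collect the variational formulas and an $\ep$-regularity lemma. The estimate for stable structures is proved in \S\ref{section:estimate} (Theorem \ref{theorem:estimate}) and applied to spheres in \S\ref{section:spheres}. In \S\ref{section:main} we construct the balls, treating dimension $4$ and dimensions $\geq 8$ separately. The flow is studied in \S\ref{section:flow}, and \S\ref{section:examples} contains examples.

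\section{Preliminaries}\label{section:prelim}

Throughout, $m=2n\geq4$. Almost complex structures are smooth unless we say otherwise, harmonic ones are understood to be orthogonal, and spaces of metrics carry the $C^\infty$ topology. Tensor indices refer to an orthonormal frame and are summed when repeated. For endomorphisms we put $\la A,B\ra=\Tr(A^tB)$, and $R_{ik}=\nabla_i\nabla_k-\nabla_k\nabla_i$ is the curvature.

Given two metrics $g,g'$, there is a unique positive $g$-symmetric endomorphism $A$ with $g'(A\cdot,A\cdot)=g$. If $J$ is $g$-orthogonal, then $AJA^{-1}$ is $g'$-orthogonal and homotopic to $J$. We call it the \textit{transport} of $J$ to $g'$.

\subsection{First and second variation}

The structure $J$ is harmonic if and only if
\[
\tau(J):=\Delta J-J\,\nabla_iJ\,\nabla_iJ
\]
vanishes, and the harmonic heat flow is $\partial_tJ=\tau(J)$; see \cite{He,HL}. To any orthogonal $J$ we associate
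\[
S(X,Y)=\la\nabla_XJ,\nabla_YJ\ra+g(X,Y),\qquad e=\Tr S=|\nabla J|^2+m,\qquad d\mu=e\,\vol_g .
\]
For a compactly supported Lipschitz vector field $Y$, integrating $\la\Delta J,\nabla_YJ\ra=\la\tau(J),\nabla_YJ\ra$ by parts gives
\begin{equation}\label{eq:stress}
\int\big(e\dv Y-2\la S,\nabla Y\ra\big)=2\int\la\tau(J),\nabla_YJ\ra+2\int Y^k\la\nabla_iJ,[R_{ik},J]\ra .
\end{equation}
The summand $g$ of $S$ does not contribute to the left-hand side. We include it so that the last term is bounded by $C\int|R||Y|\,d\mu$.

The variations of $J$ are the sections of the bundle $T_J$ of skew-symmetric endomorphisms anticommuting with $J$. Let $\top$ be the orthogonal projection onto $T_J$, and let $Dv=(\nabla v)^\top$. Then $D(Jv)=JDv$. When $J$ is harmonic, half of the second variation of $E$ is
\[
Q(v)=\int\Big(|Dv|^2-\frac14\sum_i\big|[v,\nabla_iJ]\big|^2\Big)=\int\la\cL v,v\ra ,
\]
where $\cL$ is the Jacobi operator. On any manifold, $J$ is \textit{stable} if $Q(v)\geq0$ for all compactly supported $v$. Its \textit{Morse index} is the supremum of the dimensions of the spaces of such $v$ on which $Q$ is negative definite. For a compactly supported Lipschitz function $\chi$ we have
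\begin{equation}\label{eq:cutoff}
Q(\chi v)=\int\big(|\nabla\chi|^2|v|^2+\chi^2\la\cL v,v\ra\big).
\end{equation}
Consider the symmetric bilinear form $b(v,w)=\Tr(v\,\nabla_iJ\,w\,\nabla_iJ)$ on $T_J$. It satisfies $b(Jv,Jw)=-b(v,w)$, so it is trace-free. Since $[Jv,\nabla_iJ]=J(v\nabla_iJ+\nabla_iJ\,v)$, we get
\begin{equation}\label{eq:b}
Q(v,w)-Q(Jv,Jw)=\int b(v,w).
\end{equation}

\begin{lemma}\label{lemma:jacobi}
Let $J$ be harmonic, $A$ a field of skew-symmetric endomorphisms and $X$ a vector field. Then
\begin{align*}
\cL[A,J]&=-\big(2[\nabla_iA,\nabla_iJ]+[\Delta A,J]\big)^\top,\\
\cL\nabla_XJ&=-\big(\nabla_{\Delta X+\operatorname{Ric}X}J+2\nabla_iX^k\,\nabla_i\nabla_kJ+2X^k[R_{ik},\nabla_iJ]+X^k[\nabla_iR_{ik},J]\big)^\top .
\end{align*}
\end{lemma}

\begin{proof}
The operator $-\cL$ is the linearization of $\tau$, that is,
\[
-\cL v=\big(\Delta v-v\nabla_iJ\nabla_iJ-J(\nabla_iv\nabla_iJ+\nabla_iJ\nabla_iv)\big)^\top .
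\]
Let $\partial$ be either of the derivations $[A,\cdot]$ and $\nabla_X$, and put $v=\partial J$. The difference $\nabla_iv-\partial\nabla_iJ$ lies in $T_J$, so its contribution to the last term commutes with $J$. Subtracting $\partial\tau(J)=0$ therefore leaves $-\cL v=(\Delta\partial J-\partial\Delta J)^\top$. The formulas follow from the Leibniz rule and the Ricci identity.
\end{proof}

\subsection{Small energy}

The next lemma is a version of Struwe's theorem \cite{St}; compare \cite{HL,FLMS}. We include the proof because we need a purely local statement. It applies in particular to harmonic structures, seen as static solutions of the flow.

\begin{lemma}\label{lemma:eps}
For every $\delta>0$ there is $\ep=\ep(m,\delta)>0$ with the following property. Let $g$ be a metric on $\{|x|<2\}\subset\R^m$ which is $\ep$-close in $C^4$ to the Euclidean one, and let $B_r$ be its geodesic balls about $0$. If $J$ solves the flow on $B_1\times[-1,0]$ and $\int_{-1}^0\int_{B_1}|\nabla J|^2\leq\ep$, then $|\nabla J|\leq\delta$ on $B_{1/4}\times[-\frac1{16},0]$.
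\end{lemma}

\begin{proof}
Fix $(x_0,t_0)$ in $P=B_{1/2}\times[-\frac14,0]$. Put $s=t_0-t\in(0,\frac12]$, $d=d(\cdot,x_0)$, $G=s^{-m/2}\exp(-d^2/4s)$ and $w=\eta^2G$, where $\eta$ is a cutoff function on $B_1$ equal to $1$ on $B_{3/4}$. Differentiating, using \eqref{eq:stress} with $Y=\nabla w$, and discarding the term $-2\int w|\tau+\nabla_{\nabla\log w}J|^2$, we get
\[
\frac{d}{dt}\int|\nabla J|^2w\leq\int\Big(|\nabla J|^2(\partial_t+\Delta)w-2w\la S-g,\nabla^2\log w\ra+C\ep|\nabla J||\nabla w|\Big).
\]
We have $(\partial_t+\Delta)G=O(d^2/s)G$ and $\nabla^2\log G=-g/2s+O(d^2/s)$. Also $(d^2/s)G\leq s^{-1/2}G+C$ and $\int|\nabla w|^2/w\leq C/s$. Hence $H=s\int|\nabla J|^2w$ satisfies
\[
\frac{dH}{dt}\leq Cs^{-1/2}H+C\int_{B_1}|\nabla J|^2+C\ep .
\]
As $H\leq C\ep$ for some $s\in[\frac14,\frac12]$, it follows that $H\leq C\ep$ for all $s\leq\frac14$.

Suppose that the conclusion fails. Let $(x_0,t_0)$ maximize $\sigma|\nabla J|$, where $\sigma$ is the parabolic distance to the parabolic boundary of $P$, and let $\lambda$ be the value of $\min\{\sigma/2,|\nabla J|^{-1}\}$ at this point. Then $\lambda|\nabla J|\leq2$ on the backward cylinder of radius $\lambda$, and $\lambda|\nabla J|(x_0,t_0)$ is bounded below in terms of $\delta$. By interior parabolic $C^{1,\alpha}$ estimates, $\lambda|\nabla J|\geq c$ on the cylinder of radius $c\lambda$, with $c=c(m,\delta)>0$. Thus the value of $H$ at $s=(c\lambda)^2$ is bounded below in terms of $m$ and $\delta$, which is impossible for small $\ep$.
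\end{proof}

\section{An estimate for stable harmonic almost complex structures}\label{section:estimate}

Burns, Burstall, de Bartolomeis and Rawnsley \cite{BBBR} studied stable harmonic maps from closed manifolds into Hermitian symmetric spaces by averaging the second variation over the holomorphic vector fields of the target. We localize their test fields in order to bound $b$. The relevance of $b$ is explained by the following lemma.

\begin{lemma}\label{lemma:algebra}
For every unit vector $\nu$ we have $2|\nabla_\nu J|^2-|\nabla J|^2\leq C|b|$, with $C=C(m)$.
\end{lemma}

\begin{proof}
Let $\xi\in T_J$ be such that $\Pi=-\xi^2$ is the orthogonal projection onto a $J$-invariant $4$-plane. Then $\Pi(\nabla_iJ)\Pi=x_i\xi+y_iJ\xi$, where $4x_i=\la\nabla_iJ,\xi\ra$ and $4y_i=\la\nabla_iJ,J\xi\ra$. The quaternion relations give
\[
b(\xi,\xi)=4(|x|^2-|y|^2),\qquad b(J\xi,\xi)=8\la x,y\ra .
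\]
The largest eigenvalue of $2(x\otimes x+y\otimes y)$ is $|x|^2+|y|^2+\big((|x|^2-|y|^2)^2+4\la x,y\ra^2\big)^{1/2}$. Therefore
\[
2\big(\la x,\nu\ra^2+\la y,\nu\ra^2\big)-|x|^2-|y|^2\leq C|b| .
\]
Now average over the $\operatorname{U}(n)$-orbit of $\xi$. Since $T_J$ is irreducible, the average of $\la w,\xi\ra^2+\la w,J\xi\ra^2$ is a positive multiple of $|w|^2$.
\end{proof}

Stability will control $b$ only where $J$ does not concentrate at extremely small scales. On the remaining set we use \eqref{eq:stress} alone. That part of the proof is suggested by Lin's theorem \cite{Lin} that the energy of harmonic maps concentrates in codimension two.

\begin{theorem}\label{theorem:estimate}
Let $g$ be a metric on $\{|x|<5\}\subset\R^m$ which is sufficiently close in $C^4$ to the Euclidean one, and let $J$ be a stable harmonic almost complex structure on $B_4$. Let $\nu$ be a unit vector field and $\chi:B_1\to[0,1]$ a compactly supported function. Then
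\[
\int\chi\big(2|\nabla_\nu J|^2-|\nabla J|^2\big)\leq C\Big(1+\int_{B_4}|\nabla J|^2\Big)^{39/40},
\]
where $C$ depends only on $m$ and on upper bounds for $|\nabla\chi|$ and $|\nabla\nu|$.
\end{theorem}

\begin{proof}
Put $a=2S(\nu,\nu)-e$ and $\cE=2+\mu(B_4)$, which we may assume to be finite. Note that $|a|\leq e$. It suffices to show that $\int\chi a\leq C\cE^{39/40}$.

\smallskip
$\bullet$ \textit{Monotonicity.} For $z\in B_3$ and $0<r\leq1$ let $d=d(\cdot,z)$, $y=\frac12\nabla d^2$, and
\[
\kappa_{z,r}=\Big(1-\frac{d^2}{r^2}\Big)_+,\qquad I(z,r)=\int\kappa_{z,r}\,d\mu,\qquad P=\frac1{r^2}\int_{B_r(z)}S(y,y).
\]
Taking $Y=\kappa_{z,r}\,y$ and $Y=\kappa_{z,r}\la y,\nu\ra\nu$ in \eqref{eq:stress}, we obtain respectively
\begin{gather*}
r\partial_rI-(m-2)I=4P+O(r)I,\\
\int\kappa_{z,r}\,a=\frac2{r^2}\int_{B_r(z)}\big(2\la y,\nu\ra S(y,\nu)-e\la y,\nu\ra^2\big)+O(r)I\leq 2P+CrI .
\end{gather*}
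Hence, for a suitable constant $C_0$, the function $\Theta(z,r)=\exp(C_0r)\,r^{2-m}I(z,r)$ is non-decreasing in $r$, is at most $C\cE$, and satisfies
\begin{equation}\label{eq:mono}
\int\kappa_{z,r}\,a\leq I(z,r)\;r\partial_r\log\Theta(z,r).
\end{equation}

\smallskip
$\bullet$ \textit{The regularity scale.} For $x\in B_3$ let
\[
\rho(x)=\inf_{x'\in B_4}\big(d(x,x')+e(x')^{-1/2}\big)\in(0,\tfrac12].
\]
This function is $1$-Lipschitz, and $e\leq4\rho(x)^{-2}$ on $B_{\rho(x)/2}(x)$. By elliptic estimates,
\begin{equation}\label{eq:derivatives}
|\nabla J|\leq C\rho^{-1},\qquad|\nabla^2J|\leq C\rho^{-2}.
\end{equation}
On the other hand, $e\geq\rho(x)^{-2}$ at some point within distance $\rho(x)$ of $x$. When $\rho(x)$ is small, Lemma \ref{lemma:eps} therefore gives $\mu(B_{8\rho(x)}(x))\geq c\rho(x)^{m-2}$. By monotonicity there are constants $c,r_1>0$ such that
\begin{equation}\label{eq:lower}
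\Theta(x,r)\geq c\qquad\text{whenever }16\rho(x)\leq r\leq r_1 .
\end{equation}
Consequently $B_2\cap\{\rho\leq r\}$ is covered by $C\cE r^{2-m}$ balls of radius $32r$, and has volume at most $C\cE r^2$. Summing over dyadic scales,
\begin{equation}\label{eq:V}
V(\sigma):=\int_{B_2\cap\{\rho\geq\sigma/2\}}\rho^{-2}\leq C\cE|\log\sigma|,\qquad 0<\sigma\leq\tfrac12 .
\end{equation}

\smallskip
$\bullet$ \textit{The set where $\rho$ is not too small.} Choose an orthonormal frame $\{A_\alpha\}$ of $\mathfrak{so}(TB_4)$ which is bounded in $C^2$, and a cutoff function $\eta$ on $B_2$ equal to $1$ on $B_1$. Let $v_\alpha=[A_\alpha,J]$ and $b_{\alpha\beta}=b(v_\alpha,v_\beta)$. By \eqref{eq:cutoff} and Lemma \ref{lemma:jacobi},
\[
Q(\eta v_\alpha)\leq C\int_{B_2}(1+|\nabla J|)\leq C\cE^{1/2}.
\]
Since $\sum_\alpha b_{\alpha\alpha}=4\Tr b=0$, equation \eqref{eq:b} gives $\sum_\alpha Q(J\eta v_\alpha)=\sum_\alpha Q(\eta v_\alpha)$. All these terms are non-negative, so $Q(J\eta v_\alpha)\leq C\cE^{1/2}$ as well. Using \eqref{eq:b} and the Cauchy--Schwarz inequality for $Q$, we get for every compactly supported Lipschitz section $w$ of $T_J$
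\[
\Big|\int\eta\,b(v_\alpha,w)\Big|\leq C\cE^{1/4}\|Dw\|_{L^2}.
\]
Fix $\alpha,\beta$ and take $w=\eta\,\zeta(\rho/\sigma)\rho^2b_{\alpha\beta}v_\beta$ (no sum), where the cutoff function $\zeta$ vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. By \eqref{eq:derivatives}, $|Dw|\leq C\rho^{-1}$. Hence $\int_{B_1\cap\{\rho>\sigma\}}\rho^2|b|^2\leq C\cE^{1/4}V(\sigma)^{1/2}$. Lemma \ref{lemma:algebra}, the Cauchy--Schwarz inequality and \eqref{eq:V} now yield
\begin{equation}\label{eq:regular}
\int_{\{\rho>\sigma\}}\chi a\leq C\cE^{1/8}V(\sigma)^{3/4}\leq C\cE^{7/8}|\log\sigma|^{3/4}.
\end{equation}

\smallskip
$\bullet$ \textit{The set where $\rho$ is very small.} Let $N$ be a large integer, $\delta=1/N$ and $L=N^3\log\cE$. One of the $N$ numbers $\sigma=\exp(-jL)$, $1\leq j\leq N$, has the property that the sets
\[
Z^+=B_2\cap\{\rho\leq\sigma\},\qquad Z=B_2\cap\{\rho\leq\sigma'\},\qquad\text{where }\sigma'=\sigma\exp(-L),
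\]
satisfy $\mu(Z^+\setminus Z)\leq\delta\cE$. As $N$ is large, $\sigma\leq\min\{\delta,r_1\}$. By \eqref{eq:lower}, the non-decreasing function
\[
f(t)=\int_Z\log\Theta(z,\exp t)\,d\mu(z),\qquad \log(16\sigma')\leq t\leq\log\sigma,
\]
increases by at most $C\cE\log\cE$ on an interval of length $L-\log16$. Averaging $f'(t)+f(t+\log(N+1))-f(t)$ over $t$, we find a radius $r\in[16\sigma',\sigma/(N+1)]$ such that
\begin{equation}\label{eq:good}
\int_Z\Big(r\partial_r\log\Theta(z,r)+\log\frac{\Theta(z,(N+1)r)}{\Theta(z,r)}\Big)d\mu(z)\leq C\delta^2\cE .
\end{equation}
In particular, the set $Z_0=\{z\in Z:\Theta(z,(N+1)r)\leq(1+\delta)\Theta(z,r)\}$ satisfies $\mu(Z^+\setminus Z_0)\leq C\delta\cE$.

If $d(x,z)\leq r$, then $\kappa_{x,Nr}\leq(1+\delta)^2\kappa_{z,(N+1)r}$ by the triangle inequality. If moreover $z\in Z_0$, it follows that
\begin{equation}\label{eq:compare}
\Theta(x,r)\leq\Theta(x,Nr)\leq(1+\delta)^m\Theta(z,(N+1)r)\leq(1+\delta)^{m+1}\Theta(z,r).
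\end{equation}
Define
\[
\tilde\chi(x)=\int_{Z_0}\chi(z)\frac{\kappa_{z,r}(x)}{I(z,r)}\,d\mu(z).
\]
This function vanishes outside $Z^+$, because $\sigma'+r\leq\sigma$. From \eqref{eq:compare}, the symmetry $\kappa_{z,r}(x)=\kappa_{x,r}(z)$ and $r\leq\delta$, we get $\tilde\chi\leq\chi+C\delta$. Also $\int\tilde\chi\,d\mu=\int_{Z_0}\chi\,d\mu\geq\int_{Z^+}\chi\,d\mu-C\delta\cE$. These two facts give $\int_{Z^+}|\tilde\chi-\chi|\,d\mu\leq C\delta\cE$. Since $\int\tilde\chi a\leq C\delta^2\cE$ by \eqref{eq:mono} and \eqref{eq:good}, we conclude that $\int_{Z^+}\chi a\leq C\delta\cE$.

\smallskip
Adding \eqref{eq:regular} and using $|\log\sigma|\leq N^4\log\cE$, we arrive at
\[
\int\chi a\leq C\cE/N+CN^3\cE^{7/8}(\log\cE)^{3/4}.
\]
The theorem follows by taking $N$ comparable to $\cE^{1/40}$.
\end{proof}

\section{Stable harmonic almost complex structures on domains of spheres}\label{section:spheres}

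Let $g_0$ be the round metric of curvature $1$ on $S^m$. In this section $K\subset S^m$ is a closed submanifold all of whose components have codimension at least $4$. We show first that energy cannot enter the sphere through a thin neighbourhood of $K$.

\begin{lemma}\label{lemma:tube}
There are $r_0,C>0$, depending only on $K$, with the following property. Let $g$ be sufficiently close to $g_0$, let $d$ be the $g$-distance to $K$, and let $J$ be stable and harmonic on $(\{d>\ep\},g)$. Then
\[
\mu(\{r\leq d\leq2r\})\leq Cr^2\big(1+\mu(\{d\geq r_0\})\big)\qquad\text{for }4\ep\leq r\leq r_0 .
\]
\end{lemma}

\begin{proof}
For $\ep<r\leq3r_0$, with $r_0$ small, put
\[
F(r)=\int_{\{d=r\}}e,\qquad G(r)=r\int_{\{d=r\}}\big(e-2S(\nabla d,\nabla d)\big),
\]
so that $|G|\leq rF$. The Hessian of $d^2/2$ differs by $O(d)$ from an orthogonal projection of rank at least $4$. Thus \eqref{eq:stress}, applied to the fields $\varphi(d)\,d\,\nabla d$, gives
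\begin{equation}\label{eq:G}
G'\geq(2-Cr)F\geq F .
\end{equation}
In particular $\exp(Cr)\,r^{-2}G(r)$ is non-decreasing. Moreover $G(2r_0)\leq tF(t)$ for all $t\in[2r_0,3r_0]$. Hence $G(2r)\leq Cr^2\mu(\{d\geq r_0\})$. Since $\mu(\{r\leq d\leq2r\})\leq G(2r)-G(r)$, it remains to show that
\[
G(s)\geq-Cs^2\qquad\text{for }4\ep\leq s\leq r_0 .
\]

Assume that $G(s)<0$. Then $u=-G/s^2$ is positive and decreasing on $[s/2,s]$. Let $s/2\leq t_1<t_2\leq s$ and $h=(t_2-t_1)/4$. Choose a function $\chi$ supported in $[t_1+h,t_2-h]$, with $0\leq\chi\leq1$, $\int\chi=h$ and $|\chi'|\leq C/h$. Cover the support of $\chi(d)$ by at most $Cs^3h^{1-m}$ balls of radius $h/8$, in such a way that the concentric balls $B^{(l)}$ of radius $h/2$ have bounded overlap and lie in $\{t_1\leq d\leq t_2\}$. By \eqref{eq:G}, $\sum_l\mu(B^{(l)})\leq Cs^2u(t_1)$.

We apply Theorem \ref{theorem:estimate} to each rescaled ball, with $\nu=\nabla d$ and a partition of unity. Writing $\theta=39/40$ and using H\"older's inequality, we get
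\[
sh\,u(t_2)\leq-\int\chi(t)\frac{G(t)}t\,dt\leq Ch^{m-2}\sum_l\big(1+h^{2-m}\mu(B^{(l)})\big)^\theta\leq C\frac{s^3}h\big(1+u(t_1)\big)^\theta .
\]
Therefore the numbers $u_j=u\big((1+2^{-j})s/2\big)$ satisfy $u_j\leq C4^j(1+u_{j+1})^\theta$, and so
\[
\log(1+u_j)\leq C(1+j)+\theta\log(1+u_{j+1}).
\]
The sequence $u_j$ is bounded by $u(s/2)$ and $\theta<1$. Iterating, we obtain $u(s)=u_0\leq C$.
\end{proof}

We combine this with Xin's averaging argument \cite{Xin}. Let $\Omega_\ep$ be the set of points at $g_0$-distance greater than $\ep$ from $K$. It will be essential that the bound in (i) does not depend on $K$.

\begin{proposition}\label{proposition:bound}
Let $g_k\to g_0$ and $\ep_k\to0$, and let $J_k$ be stable and harmonic on $(\Omega_{\ep_k},g_k)$. Then:
\begin{enumerate}
\item[\rm(i)] $\limsup_k\int_{\Omega_r}|\nabla J_k|^2\leq4m\vol(S^m)$ for every $r>0$;
\item[\rm(ii)] $\mu_k(\Omega_{10\ep_k}\setminus\Omega_r)\leq Cr^2$ for all $r>0$ and all large $k$, with $C$ independent of $r$ and $k$.
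\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $k$, and write $o(1)$ for constants tending to $0$ as $k\to\infty$. Let $X_0,\dots,X_m$ be the $g$-gradients of the coordinate functions of $S^m\subset\R^{m+1}$, and let $v_\alpha=\nabla_{X_\alpha}J$. For the round metric we have $\sum_\alpha X_\alpha^iX_\alpha^l=\delta^{il}$ and $\Delta X_\alpha+\operatorname{Ric}X_\alpha=(m-2)X_\alpha$, and the tensor $T_{ijl}=\sum_\alpha(\nabla_iX^j_\alpha)X^l_\alpha$ vanishes. By Lemma \ref{lemma:jacobi},
\[
\sum_\alpha\la\cL v_\alpha,v_\alpha\ra=-(m-2)|\nabla J|^2-2\la[R_{il},\nabla_iJ],\nabla_lJ\ra-2T_{ijl}\la\nabla_i\nabla_jJ,\nabla_lJ\ra+o(1)e .
\]
The tensor $T$ is symmetric in $i,j$ and tends to $0$ in $C^1$. Hence
\[
2T_{ijl}\la\nabla_i\nabla_jJ,\nabla_lJ\ra=T_{ijl}(2\nabla_iS_{jl}-\nabla_lS_{ij})+o(1)e .
\]
Also, by the Ricci identity,
\[
-2\la[R_{il},\nabla_iJ],\nabla_lJ\ra=-2\nabla_i\la[R_{il},J],\nabla_lJ\ra+\sum_{i,l}|[R_{il},J]|^2+o(1)e ,
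\]
and for the round metric the last sum equals $16\operatorname{rank}T_J=4m(m-2)$. We insert these formulas in $\sum_\alpha Q(\chi v_\alpha)\geq0$, use \eqref{eq:cutoff} and integrate by parts. For any compactly supported $\chi$ with values in $[0,1]$, this gives
\begin{equation}\label{eq:xin}
\int\chi^2|\nabla J|^2\leq4m\vol(S^m)+C\int\big(|\nabla\chi|^2+|\nabla\chi|\big)d\mu+o(1)\,\mu(\supp\chi).
\end{equation}
Let $\delta<r_0$ be small. Take $\chi=0$ for $d\leq\delta^2$, $\chi=1$ for $d\geq\delta$, and $\chi$ affine in $\log d$ in between. Put $M_k=1+\mu(\{d\geq r_0\})$. By Lemma \ref{lemma:tube}, for large $k$ the last two terms of \eqref{eq:xin} add up to at most $(C|\log\delta|^{-1}+o(1))M_k$. Fixing a small $\delta$, we see that $M_k$ is bounded. Now (i) follows by letting $k\to\infty$ and then $\delta\to0$, and (ii) follows from Lemma \ref{lemma:tube}.
\end{proof}

\section{Balls without stable harmonic almost complex structures}\label{section:main}

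\subsection{Dimension 4}

Here $K$ is a single point $p_0\in S^4$. Since $S^4$ is not almost complex, a limit of stable structures will have to be singular at $p_0$. We perturb the metric so that an identity of Kazdan--Warner type \cite{KW} forbids this.

Let $\omega$ be the fundamental form of $J$ and let $(\nabla\omega)_2$ be the component of $\nabla\omega$ in the Gray--Hervella class $\mathcal W_2$, which is equivalent to the Nijenhuis tensor. In dimension $4$ we have $\frac12|\nabla J|^2=|\nabla\omega|^2=|\delta\omega|^2+|(\nabla\omega)_2|^2$. On a closed manifold, the Weitzenb\"ock formula for self-dual $2$-forms then gives the well-known identity (compare \cite{BHS})
\begin{equation}\label{eq:weitz}
E_g(J)=\int\Big(4|(\nabla\omega)_2|^2+\frac43\operatorname{scal}-4\la W^+\omega,\omega\ra\Big).
\end{equation}
It holds for $J$ of class $W^{1,2}$, since the integrated Weitzenb\"ock formula holds for $W^{1,2}$ forms.

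By a \textit{constant structure with pole $p$} we mean the pullback of a constant orthogonal complex structure of $\R^4$ by stereographic projection from $p$. It is of class $W^{1,2}$ on $S^4$. For a symmetric $2$-tensor $h$, let $\cF_g(J;h)$ be the derivative at $s=0$ of the energy of the transport of $J$ to $g+sh$. It has the form
\begin{equation}\label{eq:F}
\cF_g(J;h)=\int\big(h*\nabla J*\nabla J+\nabla h*J*\nabla J\big),
\end{equation}
where $*$ denotes universal contractions.

\begin{lemma}\label{lemma:h}
There is a symmetric $2$-tensor $h$ on $S^4$ such that, for every constant structure $J$ with pole $p_0$, some Killing field $X$ of $g_0$ satisfies $\cF_{g_0}(J;L_Xh)\neq0$.
\end{lemma}

\begin{proof}
We show that an open and dense set of tensors $h$ works for the structures inducing a given orientation; the lemma follows by intersecting two such sets. These structures are $J_a=a_1I_1+a_2I_2+a_3I_3$, $a\in S^2$, where $I_1,I_2,I_3$ is a quaternionic triple. By \eqref{eq:F}, $q_h(a)=\cF_{g_0}(J_a;h)$ is a quadratic form on $\R^3$. The stabilizer $\operatorname{SO}(4)$ of $p_0$ acts on $\R^3$ through the full group $\operatorname{SO}(3)$, and $h\mapsto q_h$ is equivariant. Thus $q_{L_Zh}(a)=0$ for all $Z\in\mathfrak{so}(4)$ if and only if $a$ is an eigenvector of $q_h$.

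We claim that $q_h$ is not always a multiple of $|a|^2$. Write $g_0=\phi^2|dx|^2$ with $\phi=2/(1+|x|^2)$, and let $h=\phi^2\tilde h$ have compact support in $\R^4$. We differentiate \eqref{eq:weitz}, using that $(\nabla\omega)_2$ and $W^+$ vanish at $s=0$. By the conformal invariance of $W^+$ and the formula for the linearized curvature of flat space, $q_h(1,0,0)-q_h(0,1,0)$ is a non-zero multiple of
\[
\int_{\R^4}\phi^2\big(I_1^{ij}I_1^{kl}-I_2^{ij}I_2^{kl}\big)\partial_i\partial_k\tilde h_{jl}\,dx=\int_{\R^4}\frac{96}{(1+|x|^2)^4}\Big(\tilde h(I_1x,I_1x)-\tilde h(I_2x,I_2x)\Big)dx .
\]
This proves the claim. By equivariance, the space $V_1=\{q_h\}$ contains all trace-free quadratic forms.

The brackets of the infinitesimal transvections at $p_0$ span $\mathfrak{so}(4)$. Hence the claim also shows that $V_2=\{q_{L_Xh}\}\neq0$ for some infinitesimal transvection $X$. The geodesic symmetry at $p_0$ fixes every $J_a$ and reverses $X$, so $q_h$ depends only on the even part of $h$, and $q_{L_Xh}$ only on its odd part. Therefore $h\mapsto(q_h,q_{L_Xh})$ is a continuous linear map onto $V_1\times V_2$. The pairs $(q,q')$ such that $q$ has simple eigenvalues and $q'$ vanishes at no eigenvector of $q$ form an open and dense subset of $V_1\times V_2$. Its preimage is the required set.
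\end{proof}

\begin{proposition}\label{proposition:four}
There are $\ep>0$ and a non-empty open set $\cV$ of metrics on $S^4$ such that $(\Omega_\ep,g)$ has no stable harmonic almost complex structure for any $g\in\cV$.
\end{proposition}

\begin{proof}
Suppose not. Let $h$ be as in Lemma \ref{lemma:h} and let $\ep_k=k^{-2}$. For large $k$ there are metrics $g_k$ with $\|g_k-g_0-h/k\|_{C^k}<k^{-2}$, and stable harmonic structures $J_k$ on $(\Omega_{\ep_k},g_k)$. By Proposition \ref{proposition:bound} we may assume that they induce the same orientation, and that their transports to $g_0$ converge weakly in $W^{1,2}_{\rm loc}(S^4\setminus\{p_0\})$ to an orthogonal structure $J\in W^{1,2}(S^4)$ with $E(J)\leq16\vol(S^4)$. By \eqref{eq:weitz}, equality holds and $(\nabla\omega)_2=0$ almost everywhere. In view of Proposition \ref{proposition:bound}(i) no energy is lost, so the convergence is strong in $W^{1,2}_{\rm loc}$.

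We identify $J$ through its graph in the twistor space $\C P^3\to S^4$, in the spirit of \cite{SV}. The fibres have dimension $2$, so the pullback of a $4$-form by a section is at most quadratic in the derivative of the section. Hence the graph of $J$ is an integer rectifiable current (see \cite{GMS}), and it is the limit of the smooth graphs away from the fibre over $p_0$. In particular it has no boundary away from that fibre. The condition $(\nabla\omega)_2=0$ says that its tangent planes are complex, and they carry the complex orientation.

By King's theorem \cite{King}, a closed positive locally integer rectifiable current is a positive holomorphic chain. By the Remmert--Stein theorem, our chain extends across the remaining line to an effective divisor of $\C P^3$. This divisor projects to $S^4$ with degree $1$, so it is a plane. The planes are the closures of the graphs of the constant structures \cite{SV}. Thus $J$ is a constant structure with some pole $p$.

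If $p\neq p_0$, then $J$ is smooth near a small closed ball $B$ about $p_0$. By strong convergence and Lemma \ref{lemma:eps}, $J_k\to J$ uniformly on $\partial B$. For large $k$ the restriction of $J_k$ to $S^4\setminus B$ then extends continuously over $B$. This is impossible, as $S^4$ is not almost complex. Hence $p=p_0$.

Let $X$ be a Killing field of $g_0$. Let $\chi_k$ be a standard cutoff function, supported in $\Omega_{10\ep_k}$ and equal to $1$ on $\Omega_{20\ep_k}$. Since the energy is invariant under diffeomorphisms and $J_k$ is harmonic,
\[
\cF_{g_k}(J_k;L_{\chi_kX}\,g_k)=0 .
\]
The tensor $L_{\chi_kX}g_k-\chi_kL_Xg_k$ is $O(\ep_k^{-1})$, and its derivative is $O(\ep_k^{-2})$. On its support, Proposition \ref{proposition:bound}(ii) gives $\int|\nabla J_k|^2=O(\ep_k^2)$, and so $\int|\nabla J_k|=O(\ep_k^3)$. By \eqref{eq:F} it follows that
\[
\cF_{g_k}(J_k;\chi_k\,kL_Xg_k)=O(k\ep_k)\to0 .
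\]
Now $kL_Xg_k\to L_Xh$ in $C^1$. Using the strong convergence away from $p_0$ and Proposition \ref{proposition:bound}(ii) near $p_0$, we obtain $\cF_{g_0}(J;L_Xh)=0$ for every $X$. This contradicts Lemma \ref{lemma:h}.
\end{proof}

\subsection{Dimension \texorpdfstring{$\geq8$}{at least 8}}

In these dimensions we do not need to classify the limits. We remove many small Hopf links and glue their complement back in a non-standard way. Each link then forces a concentration of energy, and there is not enough energy for all of them.

We first describe the model. Write the points of $S^m\subset\R^n\times\R^{n+1}$ as $(x\cos t,y\sin t)$, with $x\in S^{n-1}$, $y\in S^n$ and $0\leq t\leq\pi/2$. Let $K_\circ=\{t=0\}\cup\{t=\pi/2\}$. Its components have codimensions $n+1$ and $n$, both at least $4$. The map
\begin{equation}\label{eq:flip}
(x,y,t)\mapsto(\bar x,y,\pi/2-t),
\end{equation}
where $x\mapsto\bar x$ is a reflection, is an orientation-preserving diffeomorphism of $S^m\setminus K_\circ$. By the disc theorem \cite{Pa}, we can compose it with a compactly supported diffeomorphism of $S^m\setminus K_\circ$ so that it becomes the identity near a small closed round ball. We identify the complement of that ball with the unit ball $B\subset\R^m$ by a stereographic projection and a dilation. We obtain a diffeomorphism $\Phi_\circ$ of $B\setminus K_\circ$ which is the identity near $\partial B$ and is given by \eqref{eq:flip} near $K_\circ$. Let $V=\{t\leq t_0\}$ and $V'=\{t\geq\pi/2-t_0\}$, with $t_0$ small.

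\begin{lemma}\label{lemma:link}
No complex structure on the bundle $TB|_{\partial V}$ extends continuously over $V$ while its image under $\Phi_\circ$ extends continuously over $V'$.
\end{lemma}

\begin{proof}
Otherwise $d\Phi_\circ$ glues $TV$ and $TV'$ to a complex bundle of rank $n$ over $V\cup_{\Phi_\circ}V'\cong S^{2n}$. It matches the outward normals, so the orientation of the bundle agrees with that of the sphere on one piece and is opposite to it on the other. By the Poincar\'e--Hopf theorem, the Euler number of the bundle is $\pm(\chi(S^{n-1})-\chi(S^n))=\pm2$. But the top Chern number of a complex bundle over $S^{2n}$ is divisible by $(n-1)!$, by Bott's theorem \cite{Bott}, and $n\geq4$.
\end{proof}

By \textit{placing links} in finitely many disjoint embedded closed balls of a manifold $M$, we mean forming the union $K$ of the corresponding copies of $K_\circ$, together with the diffeomorphism $\Phi$ of $M\setminus K$ which is $\Phi_\circ$ in each ball and the identity elsewhere. We state the next result for the flow, so that it can be used again in \S\ref{section:flow}.

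\begin{proposition}\label{proposition:links}
Let $(M,g)$ have dimension $m\geq8$, let $U\subset M$ be a non-empty relatively compact open set, and let $\Lambda>0$. There are disjoint balls $B_\ell(x_1),\dots,B_\ell(x_N)\subset U$ with the following property. Place a link in any ball contained in $B_{\ell/4}(x_j)$, for each $j$. Then there is no sequence of metrics $g_k$ and solutions $J_k(t)$, $-1\leq t\leq0$, of the flow for $g_k$, defined on open sets exhausting $U\setminus K$, such that:
\begin{enumerate}
\item[\rm(i)] $g_k\to g$ smoothly on compact subsets of $U\setminus K$;
\item[\rm(ii)] $\limsup_k\sup_t\int_A|\nabla J_k|^2\leq\Lambda$ and $\int_{-1}^0\int_A|\partial_tJ_k|^2\to0$ for all compact $A\subset U\setminus K$;
\item[\rm(iii)] $\Phi_*J_k(0)$ extends to a continuous almost complex structure on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\ell$, choose $N\geq c\ell^{-m}$ disjoint balls, and suppose that such a sequence exists. Unless indicated, the constants below depend only on $(U,g)$ and $\Lambda$.

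After passing to a subsequence, the time averages of $S_k\vol_{g_k}$ converge on $U\setminus K$ to a non-negative tensor-valued measure $S$. Its trace $\mu$ has mass at most $\Lambda+m\vol(U)$. We extend both by zero to $U$. For $\varphi\in C^1_c(U\setminus K)$ we have
\[
\Big|\frac d{dt}\int\varphi\,d\mu_k(t)\Big|\leq2\int\big(|\varphi||\partial_tJ_k|^2+|\nabla\varphi||\nabla J_k||\partial_tJ_k|\big),
\]
so $\int\varphi\,d\mu_k(t)\to\int\varphi\,d\mu$ uniformly in $t$. By \eqref{eq:stress},
\begin{equation}\label{eq:limit}
\Big|\int\dv Y\,d\mu-2\int\la\nabla Y,dS\ra\Big|\leq C\int|Y|\,d\mu
\end{equation}
for all $Y$ compactly supported in $U\setminus K$.

\smallskip
$\bullet$ \textit{The links can be ignored in \eqref{eq:limit}} (compare \cite{CL}). Let $d$ be the distance to a closed submanifold of codimension $q$. Let $\varphi$ be a non-increasing cutoff function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\psi(r)=\int\varphi(d/r)\,d\mu$. If \eqref{eq:limit} holds for $Y=\varphi(d/r)\,d\,\nabla d$, then for small $r$
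\begin{equation}\label{eq:growth}
r\psi'(r)\geq(q-2-Cr)\psi(r),
\end{equation}
where now $C$ also depends on the submanifold, and is uniform when it is a point. For a component of $K$ these fields are admissible: they are $O(d)$, so cutting them off at distance $s$ from $K$ causes an error $O(\mu(\{0<d<s\}))$, which tends to $0$. As $q\geq4$, we get $\mu(\{d\leq s\})=O(s^2)$. Cutting off an arbitrary field now causes an error $O(s)$. Hence \eqref{eq:limit} holds, with the same constant, for all $Y$ compactly supported in $U$.

\smallskip
$\bullet$ \textit{One ball has small density.} For some $j$ we have $\mu(B_\ell(x_j))\leq C\ell^m$. Applying \eqref{eq:growth} to points,
\[
r^{2-m}\mu(B_r(x))\leq C\ell^2\qquad\text{for }x\in B_{\ell/2}(x_j),\ r\leq\ell/4 .
\]
Let $K_j$ be the link in this ball, let $d=d(\cdot,K_j)$, and let $\delta>0$ be a dimensional constant to be chosen. If $\ell$ is small enough, in terms of $(U,g)$, $\Lambda$ and $\delta$ only, then for large $k$ Lemma \ref{lemma:eps} applies to $J_k$ on the cylinder of radius $d(x)/8$ at $(x,0)$. By parabolic regularity and (ii), a subsequence of $J_k(0)$ converges smoothly on compact subsets of $B_{\ell/2}(x_j)\setminus K_j$ to a harmonic structure $J$ with $|\nabla J|\leq8\delta/d$.

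\smallskip
$\bullet$ \textit{The limit extends across $K_j$.} Since $\la\nabla\Delta J,\nabla J\ra=-|\Delta J|^2\geq-C_m|\nabla J|^4$, the Bochner formula shows that $f=(|\nabla J|^2+m)^{1/2}$ satisfies $\Delta f\geq-(C_m|\nabla J|^2+C)f$. Choose $\delta$ with $64C_m\delta^2\leq\frac14$. Then $\Delta f\geq-\frac12d^{-2}f$ near $K_j$. Near a component of codimension $q\geq4$, and for $\beta\in\{\frac12,\frac32\}$,
\[
\Delta d^{-\beta}=\big(\beta(\beta+2-q)+O(d)\big)d^{-\beta-2}<-\tfrac12d^{-2}d^{-\beta}.
\]
Thus, for any $\eta>0$, the quotient $f/(d^{-1/2}+\eta d^{-3/2})$ has no interior maximum in a fixed small punctured tube about $K_j$. It tends to $0$ at $K_j$, since $f=O(1/d)$. Letting $\eta\to0$ we get $|\nabla J|=O(d^{-1/2})$, so $J$ extends continuously across $K_j$.

For large $k$, the structure $J_k(0)$ is uniformly close to $J$ along the boundary of the tube $V$ of this link. Hence it extends continuously from $\partial V$ over $V$. Together with (iii), this contradicts Lemma \ref{lemma:link}.
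\end{proof}

\subsection{The non-existence theorem}

We can now prove the main result of the article.

\begin{theorem}\label{theorem:main}
Let $n=2$ or $n\geq4$. There is a non-empty open set of Riemannian metrics on the closed $2n$-ball for which its interior carries no smooth stable harmonic almost complex structure.
\end{theorem}

\begin{proof}
Fix $p_0\in S^m$. If $n=2$, let $K=\{p_0\}$ and let $\Phi$ be the identity. If $n\geq4$, apply Proposition \ref{proposition:links} to $(S^m,g_0)$, with $\Lambda=4m\vol(S^m)$ and a set $U$ whose closure misses $p_0$. Place the links, let $\Phi$ be the resulting diffeomorphism, and let $K$ be the union of the links and $p_0$.

We claim that there are a small $\ep>0$ and a non-empty open set $\cV$ of metrics on $S^m$ with the following property. If $J$ is an almost complex structure on the ball $\mathbb B=S^m\setminus\overline B_{\ep/2}(p_0)$ and $g\in\cV$, then $\Phi^*J$ is not a stable harmonic structure on $(\Omega_\ep,g)$. For $n=2$ this is Proposition \ref{proposition:four}. If it failed for $n\geq4$, we would get $\ep_k\to0$, $g_k\to g_0$ and stable harmonic structures $\Phi^*J_k$ on $(\Omega_{\ep_k},g_k)$. By Proposition \ref{proposition:bound}(i), these static solutions of the flow would contradict Proposition \ref{proposition:links}.

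Take $g\in\cV$ and a metric $\gamma$ on $\overline{\mathbb B}$ such that $\Phi^*\gamma=g$ near $\overline\Omega_\ep$. If $\gamma'$ is close to $\gamma$, then $\Phi^*\gamma'$ agrees on $\Omega_\ep$ with a metric in $\cV$. A stable harmonic structure on $(\mathbb B,\gamma')$ would pull back to one on $(\Omega_\ep,\Phi^*\gamma')$, contrary to the claim.
\end{proof}

\begin{corollary}\label{corollary:closed}
Let $(M,g)$ be a closed Riemannian manifold of dimension $2n$, with $n=2$ or $n\geq4$. Let $U\subset M$ be a non-empty open set and let $k\geq1$. There is a metric $g'$, equal to $g$ outside $U$, such that for every metric in a neighbourhood of $g'$ all smooth harmonic almost complex structures have Morse index at least $k$. In particular, for these metrics $E$ has no local minimum among smooth orthogonal almost complex structures, and its infimum is attained in no homotopy class.
\end{corollary}

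\begin{proof}
Embed $k$ disjoint closed balls in $U$, and choose $g'$ so that it restricts on each of them to a metric given by Theorem \ref{theorem:main}. This condition is open. A harmonic structure then has a variation with $Q<0$ supported in each ball, and $Q$ is negative definite on the span of these variations.
\end{proof}

\section{The harmonic heat flow}\label{section:flow}

It is easy to exclude harmonic structures of energy at most $\Lambda$ by making the energy of all structures large. The next lemma will allow us to exclude them while hardly raising the infimum. Let $g_{\rm euc}$ and $I$ be the standard metric and complex structure of the unit ball $B\subset\R^m$, $m\geq8$.

\begin{lemma}\label{lemma:filling}
There are almost Hermitian structures $(I_\ep,\gamma_\ep)$ on $B$, $0<\ep\leq\ep_0$, with the following properties. They equal $(I,g_{\rm euc})$ near $\partial B$, and $I_\ep$ is homotopic to $I$ relative to a neighbourhood of $\partial B$. Their volumes and energies are bounded independently of $\ep$. On any compact subset of $B\setminus K_\circ$ we have $\Phi_\circ^*\gamma_\ep=g_{\rm euc}$ for small $\ep$.
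\end{lemma}

\begin{proof}
Near a component $S^p$ of $K_\circ$ we use polar coordinates in $S^p\times S^q\times[0,\ep_0]$, where $\{p,q\}=\{n-1,n\}$ and the last coordinate $r$ is the round distance to $S^p$. By \eqref{eq:flip},
\[
(\Phi_\circ)_*g_{\rm euc}=\psi^2\big(dr^2+\sin^2r\,g_{S^p}+\cos^2r\,g_{S^q}\big),
\]
where $\psi$ is smooth and positive on $S^p\times S^q\times[0,\ep_0]$. For $r\leq\ep$ we replace this metric by $\psi_\ep^2(dr^2+\alpha^2g_{S^p}+\beta^2g_{S^q})$, where
\[
(\psi_\ep,\alpha,\beta)=\zeta(r/\ep)\,(\psi,\sin r,\cos r)+(1-\zeta(r/\ep))\,(1,\ep,r)
\]
and $\zeta$ is a cutoff function vanishing on $[0,\frac12]$ and equal to $1$ on $[1,\infty)$. This defines a smooth metric $\gamma_\ep$ on $B$.

Let $I_\ep$ be obtained by transporting $I$ first to $\gamma_{\ep_0}$ and then to $\gamma_\ep$. Consider the $\gamma_\ep$-orthonormal frames obtained by rescaling $\partial_r$ and local orthonormal frames of $S^p$ and $S^q$. In these frames the matrix of $I_\ep$ is independent of $\ep$ and smooth up to $r=0$. Therefore
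\[
|\nabla I_\ep|^2\leq C\big(\alpha^{-2}+(1+\beta'^2)\beta^{-2}\big).
\]
The volume density is at most $C\alpha^p\beta^q$. Since $p,q\geq2$ and $\alpha|\beta'|\leq C$, the volumes and energies are bounded.
\end{proof}

\begin{theorem}\label{theorem:flow}
Let $(M,J,g)$ be a closed almost Hermitian manifold of dimension $2n\geq8$, and let $\Lambda,\delta>0$. There is an almost Hermitian structure $(J',g')$, equal to $(J,g)$ outside a ball of volume less than $\delta$ for both metrics, such that:
\begin{enumerate}
\item[\rm(i)] $J'$ is homotopic to $J$ and $E_{g'}(J')<E_g(J)+\delta$;
\item[\rm(ii)] for every metric in a neighbourhood of $g'$, the harmonic heat flow becomes singular in finite time from every smooth initial structure of energy at most $\Lambda$.
\end{enumerate}
In particular, for these metrics every smooth harmonic almost complex structure has energy greater than $\Lambda$.
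\end{theorem}

\begin{proof}
Interpolating in normal coordinates on a ball of radius $2r$, we can make $(J,g)$ flat and constant on the concentric ball $U$ of radius $r$. The derivative $\nabla J$ stays bounded, so the energy changes by $O(r^m)$. We fix a small $r$ and assume that this has been done. Apply Proposition \ref{proposition:links} to $U$ and $\Lambda$, and place the links in the Euclidean balls $B_s(x_j)$, with $s<\ell/4$. Inserting rescaled copies of $(I_\ep,\gamma_\ep)$ in these balls gives structures $(J^\ep,g^\ep)$ on $M$. The energy and the volume increase by at most $CNs^{m-2}$, uniformly in $\ep$. We fix $s$ so small that (i) and the volume bound hold for all $\ep$.

Suppose that (ii) fails for every $g^\ep$. Then there are metrics $g_k$ on $M$, with $\Phi^*g_k\to g$ smoothly on compact subsets of $M\setminus K$, and smooth solutions $J_k$ of the flow on $(M,g_k)\times[0,\infty)$ with initial energy at most $\Lambda$. Along the flow, $\frac d{dt}E=-2\int|\partial_tJ_k|^2$. Hence the energy remains at most $\Lambda$, and after a translation in time we have $\int_{-1}^0\int_M|\partial_tJ_k|^2\leq1/k$. The pullbacks $(\Phi^*g_k,\Phi^*J_k)$ contradict Proposition \ref{proposition:links}.
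\end{proof}

\section{Examples}\label{section:examples}

We finish by comparing our results with some familiar situations.

\begin{example}[Solvmanifolds]
Let $\Gamma\backslash G$ be a solvmanifold of dimension $2n$ with an invariant metric. The invariant orthogonal almost complex structures form a compact manifold. A minimum $J$ of $E$ on it is harmonic, since $\tau(J)$ is itself an invariant variation; for $G$ almost abelian, all invariant harmonic structures are described in \cite{AT}. If $n\neq1,3$, then by Corollary \ref{corollary:closed} a change of the metric in an arbitrarily small open set leaves no stable harmonic structure at all. This applies, for instance, to the torus $T^4$ and to the Kodaira--Thurston manifold.
\end{example}

\begin{example}[K\"ahler manifolds]
Let $M$ be a closed K\"ahler manifold of complex dimension at least $4$. By Theorem \ref{theorem:flow}, for any $\delta>0$ it has an open set of metrics for which the infimum of $E$ is less than $\delta$, whereas every critical value of $E$ exceeds $1/\delta$.
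\end{example}

\begin{example}[Euclidean space]
Let $n\neq1,3$, and lift to $\R^{2n}$ a metric on $T^{2n}$ containing one of the balls of Theorem \ref{theorem:main}. The lift is complete and has bounded geometry. Every smooth harmonic almost complex structure for it has infinite Morse index, whatever its behaviour at infinity.
\end{example}

\begin{remark}
The results of \S\ref{section:estimate} and \S\ref{section:spheres} hold in dimension $6$ too. There the bound of Proposition \ref{proposition:bound}(i) is attained by the nearly K\"ahler structure of $S^6$, which is a smooth minimizer \cite{BHS} with $|\nabla J|^2=24$. It is the topological part of the argument that fails, and we do not know whether Theorem \ref{theorem:main} holds for $n=3$.
\end{remark}

\end{document}
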